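\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sg}{\Sigma}
\newcommand{\db}{\bar\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widetilde h}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{df}[lem]{Definition}

\begin{document}

\title[Sharp inequalities for supercritical Toda systems]{Sharp Moser-Trudinger inequalities for singular Toda systems in the supercritical range}
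\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy of the singular $SU(n+1)$ Toda system is unbounded from below past the Moser-Trudinger threshold. We show that finitely many holomorphic moments account for this. Under a curvature condition, which holds for the systems arising from holomorphic curves and Chern-Simons vortices, every solution is a global minimizer among the functions with the same moments. Irreducible solutions are determined by their moments, and the number of moments bounds the Morse index. For arbitrary parameters we prove a Moser-Trudinger inequality near every stable value of the moments. On the sphere we obtain an explicit Onofri inequality whose equality cases are exactly the solutions. We also prove a symmetry and rigidity theorem for the $SU(3)$ system.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $(\Sg,g)$ be a closed, connected, oriented surface of unit area, and let $\overline u$ be the average of a function $u$. The inequality of Trudinger \cite{tru} and Moser \cite{mos} states that
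\begin{equation}\label{eq:mt}
16\pi\log\int_\Sg e^{u-\overline u}\,dV_g\le\int_\Sg|\nabla u|^2dV_g+C,\qquad u\in H^1(\Sg).
\end{equation}
Its version with conical weights is due to Chen \cite{chen} and Troyanov \cite{tro}.

Much of the theory of Liouville equations rests on two refinements of \eqref{eq:mt}. The first is Onofri's theorem \cite{ono}: on the round sphere one can take $C=0$, and equality holds exactly at the solutions of the Liouville equation. The second is that $16\pi$ can be increased under constraints on $e^u$, see \cite{aub,cl,barm,ch}. This gives access to the parameters for which the energy is unbounded. Scalar results which are both improved and sharp are found in \cite{gm,cg,ber}.

We look for such refinements for the singular $SU(n+1)$ Toda system
\begin{equation}\label{eq:toda}
-\Delta u_i=\sum_{j=1}^na_{ij}\rho_j\left(\frac{\wh_je^{u_j}}{\int_\Sg\wh_je^{u_j}dV_g}-1\right),\qquad i=1,\dots,n.
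\end{equation}
Here $\rho_i>0$, and $(a_{ij})$ is the Cartan matrix: $a_{ii}=2$, $a_{i,i\pm1}=-1$, and the other entries vanish. The weights are
$$\wh_i=h_i\exp\Big(-4\pi\sum_{p\in\cP}\alpha_i(p)G_p\Big),\qquad-\Delta G_p=\delta_p-1,$$
with $h_i$ smooth and positive, $\cP\subset\Sg$ finite and $\alpha_i(p)>-1$. Thus $\wh_i\simeq d(\cdot,p)^{2\alpha_i(p)}$ near $p$. Solutions are the critical points in $H^1(\Sg)^n$ of
$$J_\rho(u)=\int_\Sg Q(u)\,dV_g-\sum_{i=1}^n\rho_i\log\int_\Sg\wh_ie^{u_i-\overline{u_i}}dV_g,\qquad Q(u)=\frac12\sum_{i,j}a^{ij}\nabla u_i\cdot\nabla u_j,$$
where $(a^{ij})$ is the inverse matrix. This functional is bounded from below if and only if
\begin{equation}\label{eq:thr}
\rho_i\le4\pi\min\Big\{1,1+\min_{p\in\cP}\alpha_i(p)\Big\}\qquad\text{for all }i.
\end{equation}
This was proved by Jost and Wang \cite{jw} without singularities, by Battaglia and Malchiodi \cite{bm} for the singular system with $n=2$, and by Battaglia \cite{bat} in general.

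The result of \cite{bm} was intended as the first step of a variational theory beyond \eqref{eq:thr}. For $n=2$, improved inequalities and min-max schemes were developed in \cite{mr,bjmr,jkm,bm2}, and the Leray-Schauder degree has recently been computed in \cite{deg1,deg2}. Those inequalities lose an $\varepsilon$ in the leading constant and do not identify the additive one. To our knowledge, no analogue of Onofri's theorem beyond \eqref{eq:thr} has appeared for $n\ge2$. Uniqueness and symmetry are also difficult, since \eqref{eq:toda} is not cooperative. We mention the classification of entire solutions \cite{jw2,lwy} and the uniqueness theorem for small parameters on planar domains \cite{bjjll}.

\medskip

\noindent We first describe the constraints. For $0\le i<j\le n$, let $V_{ij}$ be the space of meromorphic differentials $\psi(z)\,dz^{1-(j-i)}$ on $\Sg$ which are holomorphic outside $\cP$ and satisfy
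$$\operatorname{ord}_p\psi\ge-\lceil\alpha_{i+1}(p)+\dots+\alpha_j(p)\rceil,\qquad p\in\cP.$$
Let $\mu_i$ be the probability measure proportional to $\wh_ie^{u_i}dV_g$. The elements of $V_{i-1,i}$ are functions, and they give the moments $\int\psi\,d\mu_i$. The elements of the other spaces $V_{ij}$ are paired with iterated Cauchy transforms of $\mu_{i+1},\dots,\mu_j$, see Definition \ref{d:mom}. We call $\mm(u)$ the collection of all these numbers. It lies in a complex affine space of dimension
$$D=\sum_{i<j}\dim V_{ij}-n.$$
For example, let $n=2$, $\cP=\emptyset$, and let $\Sg$ be the sphere, whose points we view as unit vectors of $\R^3$. Then $D=3$, and $\mm(u)$ is equivalent to
\begin{equation}\label{eq:c}
\cc(u)=\iint\frac{x-y+\ii\,x\times y}{1-x\cdot y}\,d\mu_1(x)\,d\mu_2(y)\in\C^3.
\end{equation}

The sharp results require the following condition, where $K_g$ is the Gaussian curvature:
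\begin{equation}\label{eq:theta}
4\pi\theta_i:=2K_g-\Delta\log h_i+4\pi\sum_{p\in\cP}\alpha_i(p)-\sum_ja_{ij}\rho_j\ge0,\qquad i=1,\dots,n.
\end{equation}
The same quantities occur in the blow-up analysis of \cite{jlw}. The case $\theta\equiv0$ is the integrable Toda system. It describes non-relativistic self-dual Chern-Simons vortices \cite{dun}, and multivalued holomorphic curves in $\C P^n$ with unitary monodromy and prescribed singularities. It occurs in every genus and with arbitrarily large $\rho$. We call a solution \emph{reducible} if $\theta\equiv0$ and its monodromy preserves a proper projective subspace, and \emph{irreducible} in all other cases. Our main result is the following.

\begin{thm}\label{t:main}
Assume \eqref{eq:theta}, and let $u^0$ be any solution of \eqref{eq:toda}.
\begin{enumerate}
\item Every $u\in H^1(\Sg)^n$ with $\mm(u)=\mm(u^0)$ satisfies
$$\sum_{i=1}^n\rho_i\log\int_\Sg\wh_ie^{u_i-\overline{u_i}}dV_g\le\int_\Sg Q(u)\,dV_g-J_\rho(u^0).$$
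Equality holds if and only if $u$ solves \eqref{eq:toda}.
\item If $u^0$ is irreducible, it is the only solution with moments $\mm(u^0)$, up to additive constants.
\item The Morse index of $u^0$ is at most $D$. If no $\theta_i$ vanishes identically, the sum of the index and the nullity (modulo constants) is at most $D$.
\end{enumerate}
\end{thm}

The bound in (3) is half the number of real constraints. It is attained: on the round sphere with $n=2$, $\wh_i=1$ and $\frac{8\pi}3<\rho_1=\rho_2<8\pi$, the constant solution has index $3$.

The next inequality needs neither \eqref{eq:theta} nor the existence of a solution. Given $\rho$, fix a point $p_0\notin\cP$ and an integer $M\ge0$ such that
\begin{equation}\label{eq:M}
\sum_ja_{ij}\rho_j\le4\pi\Big(\chi(\Sg)+M+\sum_{p\in\cP}\alpha_i(p)\Big)\qquad\text{for all }i.
\end{equation}
Let $\mm_M(u)$ be the moments of the measures $d(\cdot,p_0)^M\mu_i$, formed after adding $p_0$ to $\cP$ with $\alpha_i(p_0)=M$. For $M=0$ no point is added, and $\mm_0=\mm$. Each value of the moments determines a holomorphic vector bundle on $\Sg$. We call the value \emph{$\rho$-stable} if its subbundles satisfy the inequalities of Definition \ref{d:st}, which are linear in $\rho$.

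\begin{thm}\label{t:st}
Let $h_i$, $\alpha_i(p)$ and $\rho$ be arbitrary, let $M$ satisfy \eqref{eq:M}, and let $m^0$ be $\rho$-stable. Then there are $\varepsilon,C>0$ such that
$$\sum_{i=1}^n\rho_i\log\int_\Sg\wh_ie^{u_i-\overline{u_i}}dV_g\le\int_\Sg Q(u)\,dV_g+C\qquad\text{whenever }|\mm_M(u)-m^0|<\varepsilon.$$
\end{thm}

For $M$ large, all values outside a proper algebraic subset are stable (Remark \ref{r:gen}). Under \eqref{eq:theta}, the moments of an irreducible solution are stable (Remark \ref{r:st}). We do not claim that stability is necessary for the inequality.

On the sphere with integer weights the constraint can be replaced by an explicit term. Write $\Sg=\C\cup\{\infty\}$ and $dV_g=\pi^{-1}(1+|z|^2)^{-2}dx\,dy$. Let $k_1,\dots,k_n$ be positive integers with $d_i:=\sum_ja_{ij}k_j-2\ge0$, and put $k_0=k_{n+1}=0$. Given non-zero polynomials $\psi_i$ of degree at most $d_i$, set
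$$\rho_i=4\pi k_i,\qquad\wh_i=\frac{|\psi_i|^2}{(1+|z|^2)^{d_i}},$$
and define, using $k_i$ variables $z^i_1,\dots,z^i_{k_i}$ for each $i$,
$$\Theta(u)=\int\frac{\prod_{i=1}^n\prod_{a<b}(z^i_a-z^i_b)^2}{\prod_{i=1}^{n-1}\prod_{a,b}(z^i_a-z^{i+1}_b)}\ \prod_{i=1}^n\prod_{a=1}^{k_i}\frac{d\mu_i(z^i_a)}{\psi_i(z^i_a)}.$$
The rational factor is the one of the conformal matrix models of \cite{kmmmp}.

\begin{thm}\label{t:ono}
In this setting, every smooth $u$ satisfies
$$\frac{J_\rho(u)}{4\pi}\ge\log|\Theta(u)|^2+\frac12\sum_{i=0}^n(k_i-k_{i+1})^2+\sum_{i=1}^n\log\frac{k_i^{k_i}}{e^{k_i}(k_i!)^2}.$$
Equality holds if and only if $u$ solves \eqref{eq:toda}.
\end{thm}

For $n=k_1=1$ this is Onofri's theorem. For $n=2$ and $\wh_i=1$ it reads
\begin{equation}\label{eq:su3}
J_{(8\pi,8\pi)}(u)\ge8\pi\log|1-\cc(u)\cdot\cc(u)|,
\end{equation}
where the product is complex bilinear. Hence, if $\cc(u)=0$, the constant $4\pi$ of \cite{jw} doubles and the additive constant is zero. This is a sharp counterpart on the sphere of the scale-invariant improvement of Malchiodi and Ruiz \cite{mr}.

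Our last result concerns symmetry. For the scalar equation on the round sphere, only constant solutions exist below the conformally invariant parameter \cite{ck,lin}. For the system we find exactly where this fails, within the range \eqref{eq:theta}.

\begin{thm}\label{t:sym}
Let $\Sg$ be the round sphere, $n=2$ and $\wh_1=\wh_2=1$. Assume $2\rho_1-\rho_2\le8\pi$, $2\rho_2-\rho_1\le8\pi$ and $\rho\ne(8\pi,8\pi)$. Then \eqref{eq:toda} has a non-constant solution if and only if
\begin{equation}\label{eq:win}
\rho_1,\rho_2<4\pi\qquad\text{and}\qquad\rho_1\rho_2>4(4\pi-\rho_1)(4\pi-\rho_2).
\end{equation}
After a rotation, every non-constant solution depends only on $x_3$, with $u_1$ strictly increasing and $u_2$ strictly decreasing.
\end{thm}

\noindent The proofs use no blow-up analysis. We attach to $u$ a holomorphic bundle with a flag of subbundles and a Hermitian metric. Then $J_\rho$ becomes a twisted form of Donaldson's functional \cite{don}, and the moments fix the holomorphic structure. Donaldson's functional is convex along geodesics of Hermitian metrics. These geodesics leave the set of metrics which come from functions $u$, so the convexity is not visible in the original variables.

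Several ingredients are borrowed. The link between Toda systems and flat connections is classical, see \cite{dun,jw2}. The twisted Hermite-Einstein equation for flags is studied in \cite{ag}, and our stability condition combines the one used there with parabolic stability \cite{ms}. The compactness argument in Section \ref{s:mt} adapts those of Uhlenbeck-Yau \cite{uy} and Simpson \cite{sim}. A related functional of a conformal factor and a $(0,1)$-form appears, in negative curvature, in \cite{gu}. The use of geodesic convexity to obtain sharp inequalities and uniqueness is modelled on K\"ahler geometry \cite{ber,bern}.

\section{Notation and preliminaries}

\noindent We set $\Sg^*=\Sg\setminus\cP$ and
$$k_i=\frac{\rho_i}{4\pi},\qquad k_0=k_{n+1}=0,\qquad\kappa_i=k_i-k_{i+1}\quad(0\le i\le n).$$
Functions are integrated over $\Sg$ against $dV_g$ unless otherwise indicated. We add constants to the components of $u$ so that
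\begin{equation}\label{eq:norm}
\int\wh_ie^{u_i}=k_i.
\end{equation}
By elliptic regularity, solutions of \eqref{eq:toda} are continuous on $\Sg$ and smooth on $\Sg^*$.

Let $\cK$ be the canonical bundle. In a coordinate $z=x+\ii y$ we normalize lengths by $|dz|^2dV_g=|d\bar z|^2dV_g=\frac1\pi dx\,dy$. Thus $|\db f|^2=\frac1{4\pi}|\nabla f|^2$ for real $f$. We identify the $\cK$-valued form $\pi f\,d\bar z\otimes dz$ with the measure $f\,dx\,dy$. The norm of the form is then the modulus of the density of the measure with respect to $dV_g$.

For a Hermitian holomorphic bundle with Chern curvature $F$, define the endomorphism $\Omega$ by $\Omega\,dV_g=\frac{\ii}{2\pi}F$. We use four standard formulas \cite{don,sim}. In them $s$ and $w$ are smooth compactly supported endomorphisms, and $s$ is Hermitian. If $\db$ is changed to $\db+a$ with the metric fixed, the new curvature $\Omega'$ satisfies
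\begin{equation}\label{eq:f1}
\int\tr s(\Omega'-\Omega)=\int\langle[s,a],a\rangle-2\re\int\langle\db s,a\rangle.
\end{equation}
Along the metrics $H_t=H_0e^{ts}$ one has
\begin{equation}\label{eq:f2}
\frac d{dt}\int\tr(s\,\Omega_{H_t})=\int|\db s|^2_{H_t}.
\end{equation}
The Bochner formula gives
\begin{equation}\label{eq:f3}
\int|\db w^*|^2=\int|\db w|^2+\int\langle[\Omega,w],w\rangle.
\end{equation}
Finally, a holomorphic subbundle $S$ with orthogonal projection $\Pi_S$ satisfies
\begin{equation}\label{eq:f4}
\Omega(\det S)=\tr(\Pi_S\Omega)-|\db\Pi_S|^2.
\end{equation}

\medskip

\noindent For $0\le i\le n$ let $L_i=\cK^{-i}$, with its metric multiplied on $\Sg^*$ by $\wh_1\cdots\wh_i$. Put
$$E=L_0\oplus\dots\oplus L_n,\qquad E_i=L_0\oplus\dots\oplus L_{i-1}.$$
We call $H_*$ the direct sum metric, and $\Pi_i$ the orthogonal projection onto $E_i$ for the metric in use. On $\Sg^*$ we have
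$$\Omega(L_i)-\Omega(L_{i-1})=\frac{2K_g-\Delta\log\wh_i}{4\pi}=\theta_i+\kappa_i-\kappa_{i-1}.$$
So there is a function $c_0$, smooth on $\Sg$, such that
\begin{equation}\label{eq:c0}
\Omega(L_i)+\sum_{j>i}\theta_j=\kappa_i+c_0,\qquad0\le i\le n.
\end{equation}

The $(i,j)$ entry of an endomorphism of $E$ is a section of $\mathrm{Hom}(L_j,L_i)=\cK^{j-i}$. Fix $q>2$ with $q\alpha_i(p)>-2$ for all $i,p$. With norms taken in $H_*$, let $\cY=\bigoplus_{i<j}\cY_{ij}$ be the space of strictly upper triangular $(0,1)$-forms of class $L^q$. Let $\cX=\bigoplus_{i<j}\cX_{ij}$ be the Banach space of bounded strictly upper triangular endomorphisms $\xi$ with $\db\xi\in\cY$ on $\Sg^*$.

For $\beta\in\cY$ we write $\db_\beta=\db+\beta$. This operator preserves each $E_i$. The group $I+\cX$ acts on $\cY$ by
$$N\cdot\beta=N\beta N^{-1}-(\db N)N^{-1},\qquad\text{so that}\qquad\db_{N\cdot\beta}=N\db_\beta N^{-1}.$$

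\begin{lem}\label{l:db}
The operator $\db:\cX_{ij}\to\cY_{ij}$ has finite-dimensional kernel. Its range consists of the forms $b$ with $\int\psi b=0$ for all $\psi\in V_{ij}$.
\end{lem}

\begin{proof}
Put $\alpha=\alpha_{i+1}+\dots+\alpha_j$ and $\Lambda=\cK^{j-i}(-\sum_p\lceil\alpha(p)\rceil p)$, so that $V_{ij}=H^0(\Sg,\cK\otimes\Lambda^{-1})$. In a holomorphic frame of $\Lambda$ near $p$, the $H_*$-norm of a section $f$ is comparable to $|z|^\delta|f|$, where $\delta=\lceil\alpha(p)\rceil-\alpha(p)\in[0,1)$.

Thus $b\in\cY_{ij}$ is a $\Lambda$-valued form of class $L^t$, with $\frac1t=\frac12+\frac1q<1$. An element $f\in\cX_{ij}$ is $O(|z|^{-\delta})$, so the equation $\db f=b$ extends across $p$. Hence the kernel is $H^0(\Sg,\Lambda)$, and the condition on $b$ is necessary.

If the condition holds, Serre duality gives a solution $f\in W^{1,t}$. Near $p$ it is a Cauchy transform of $b$ plus a holomorphic function. Since
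$$\frac{|z|^\delta}{|w|^\delta|z-w|}\le\frac2{|z-w|}+\frac1{|w|}$$
and $|w|^\delta b\in L^q$, H\"older's inequality shows that $|z|^\delta f$ is bounded.
\end{proof}

We fix complements $\cH_{ij}\cong V_{ij}^*$ of these ranges, made of smooth forms with compact support in $\Sg^*$, and set $\cH=\bigoplus\cH_{ij}$. We also fix bounded complex linear maps $\mathsf P:\cY\to\cH$ and $\mathsf R:\cY\to\cX$, acting entry by entry, with $b=\mathsf Pb+\db\mathsf Rb$.

\begin{df}\label{d:mom}
For $\beta\in\cY$, define $m=m(\beta)\in\cH$ and $\xi=\xi(\beta)\in\cX$ by
$$m=\mathsf P(\beta+\xi\beta-m\xi),\qquad\xi=\mathsf R(\beta+\xi\beta-m\xi).$$
These equations determine the $(i,j)$ entries by induction on $j-i$. For $u\in H^1(\Sg)^n$, let $\beta(u)\in\cY$ have the entries
$$\beta(u)_{i-1,i}=\wh_ie^{u_i}dV_g=k_i\mu_i$$
and no others. The \emph{moments} of $u$ are $\mm(u)=m(\beta(u))$. Likewise $\mm_M(u)=m\big(d(\cdot,p_0)^M\beta(u)\big)$, computed with $p_0$ added to $\cP$.
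\end{df}

The maps $m$ and $\xi$ are continuous polynomials in $\beta$. The map $u\mapsto\beta(u)$ is smooth by \eqref{eq:mt}, since $|\beta(u)_{i-1,i}|=\wh_i^{1/2}e^{u_i}$. The equations give $m+\db\xi=\beta+\xi\beta-m\xi$, that is
\begin{equation}\label{eq:gauge}
(I+\xi(\beta))\cdot\beta=m(\beta).
\end{equation}
If $\beta$ is smooth on $\Sg^*$, so is $\xi(\beta)$. Since $1\in V_{i-1,i}$, Lemma \ref{l:db} shows that the affine space
$$\cY_k=\Big\{\beta\in\cY:\int\beta_{i-1,i}=k_i\text{ for all }i\Big\}$$
is invariant under $I+\cX$. So $\mm(u)$ lies in $\cH\cap\cY_k$, which has dimension $D$.

\medskip

\noindent For $m\in\cH$, the operator $\db_m$ makes $E$ a holomorphic bundle $E^m$ on all of $\Sg$. Let $S\subset E^m$ be a holomorphic subbundle, and write $\rk(S\cap E_i)$ for the rank at a generic point. Set
$$I(S)=\{i:\rk(S\cap E_{i+1})>\rk(S\cap E_i)\}.$$
Let $f_S\le1$ be the modulus, in the metric $H_*$, of the determinant of the projection $S\to\bigoplus_{i\in I(S)}L_i$.

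This determinant is holomorphic. Indeed, it is a Pl\"ucker coordinate of $S$, the form $m$ lowers indices, and the coordinates obtained from $I(S)$ by raising an index vanish identically. Therefore $f_S\simeq d(\cdot,x)^{\nu_x(S)}$ near each $x\in\Sg$. The numbers $\nu_x(S)\ge0$ vanish for all but finitely many $x$, and do not depend on the $h_i$.

\begin{df}\label{d:st}
A value $m\in\cH$ is \emph{$\rho$-stable} if every holomorphic subbundle $0\ne S\ne E^m$ satisfies
$$\deg_\rho S:=\sum_{i\in I(S)}\kappa_i-\sum_{x\in\Sg}\nu_x(S)<0.$$
\end{df}

Integrating $\Delta\log f_S^2$ gives $\int\Omega(\det S)=\sum_{i\in I(S)}\int\Omega(L_i)-\sum_x\nu_x(S)$. By \eqref{eq:f4} and \eqref{eq:c0}, it follows that
\begin{equation}\label{eq:deg}
\deg_\rho S=\int\Big(\tr\Pi_S(\Omega-c_0)-|\db_m\Pi_S|^2+\sum_i\theta_i\rk(S\cap E_i)\Big).
\end{equation}
Both sides vanish for $S=E^m$.

\begin{rem}\label{r:gen}
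Suppose $\deg_\rho S\ge0$ for a proper subbundle. Then $\sum_x\nu_x\le\sum_ik_i$. Since $\kappa_0+\dots+\kappa_{r-1}=-k_r<0$, there is also an index $i\ge1$ with $i\in I(S)$ and $i-1\notin I(S)$. Write $S$ as a graph over $\bigoplus_{j\in I(S)}L_j$ away from finitely many points. Its component $\zeta:L_i\to L_{i-1}$ satisfies $\db\zeta=-m_{i-1,i}$ and $|\zeta|\le1/f_S$.

Hence $m_{i-1,i}$ annihilates the elements of $V_{i-1,i}$ with additional zeros on the divisor $\sum\lceil\nu_x\rceil x$. It therefore lies in a secant variety of $\Sg$, a complex version of the spaces of formal barycenters. The dimension of this variety is bounded independently of $M$, whereas $\dim V_{i-1,i}\to\infty$ as $M\to\infty$. So for $M$ large the non-stable values lie in a proper algebraic subset.
\end{rem}

We need one regularity result. The statement on $\Sg^*$ is from \cite{uy}. The extension across $\cP$, for metrics of bounded curvature such as $H_*$, is from \cite[Section 10]{sim} and \cite[Section 6]{sim2}.

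\begin{thm}[\cite{uy,sim,sim2}]\label{t:uy}
Let $m\in\cH$, and let $\Pi$ be a measurable field of $H_*$-orthogonal projections on $\Sg^*$ with $\db_m\Pi\in L^2$ and $(I-\Pi)\db_m\Pi=0$. Then $\Pi=\Pi_S$ almost everywhere, for a holomorphic subbundle $S$ of $E^m$ over $\Sg$.
\end{thm}

\section{An improved Moser-Trudinger inequality}\label{s:mt}

\noindent This section extends $J_\rho$ to a convex functional and proves Theorem \ref{t:st}.

By the Gram-Schmidt process, a Hermitian metric $H$ with $\det H=\det H_*$ can be written uniquely as $|v|_H=|e^{\phi/2}Nv|_{H_*}$. Here $\phi=\mathrm{diag}(\phi_0,\dots,\phi_n)$ is real and trace-free, and $N$ is unipotent and upper triangular. We write $H=(\phi,N)$, and call $H$ \emph{admissible} if $\phi\in H^1(\Sg)$ and $N\in I+\cX$. Define
$$\cF(\phi,\beta)=\sum_{i=0}^n\int\Big(\frac{|\nabla\phi_i|^2}{8\pi}+\kappa_i\phi_i\Big)+\sum_{i<j}\int e^{\phi_i-\phi_j}|\beta_{ij}|_{H_*}^2,\qquad\cE(\beta,H)=\cF(\phi,N\cdot\beta).$$
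Since $q>2$, the functional $\cF$ is smooth on $H^1\times\cY$. When $\beta$ and $H$ are smooth on $\Sg^*$ we set
$$\cR(\beta,H)=\Omega(\db_\beta,H)+\sum_{i=1}^n\theta_i\Pi_i-c_0.$$
Finally, let $\phi(u)$ be the trace-free solution of $\phi_i-\phi_{i-1}=u_i$, and let $H(u)=(\phi(u),I)$.

\begin{lem}\label{l:JF}
For $u\in H^1(\Sg)^n$ we have
\begin{equation}\label{eq:JF}
\cF(\phi(u),\beta(u))=\frac{J_\rho(u)}{4\pi}+\sum_ik_i(1+\log k_i).
\end{equation}
Moreover, $u$ solves \eqref{eq:toda} if and only if $\phi(u)$ is critical for $\cF(\cdot,\beta(u))$. In that case $\cR(\beta(u),H(u))=0$, and $(\phi(u),\beta(u))$ is critical for $\cF$ on $H^1\times\cY_k$.
\end{lem}

\begin{proof}
Put $f_i=\wh_ie^{u_i}$ and $f_0=f_{n+1}=0$. In the metric $H(u)$ we have $|\beta(u)_{i-1,i}|^2=f_i$. Also $\sum|\nabla\phi_i|^2=2Q(u)$ and $\sum\kappa_i\phi_i=\sum k_iu_i$. Together with \eqref{eq:norm}, this gives \eqref{eq:JF}.

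The gradient of $\cF$ in $\phi$ has the components $-\frac1{4\pi}\Delta\phi_i+\kappa_i+f_{i+1}-f_i$. Their sum is zero, and the vanishing of their consecutive differences is \eqref{eq:toda}. Next,
$$\int\langle b,\beta(u)\rangle_{H(u)}=\sum_i\int b_{i-1,i}.$$
So the derivative of $\cF$ in $\beta$ vanishes along $\cY_k$. By Stokes' theorem, the last term of \eqref{eq:f1} also vanishes for $a=\beta(u)$. Hence, by \eqref{eq:f1} and \eqref{eq:c0}, $\cR(\beta(u),H(u))$ is diagonal, and its entries are the components above.
\end{proof}

Let $\Psi(x)=(e^x-1-x)/x^2$, and note that $\Psi(x)\ge1/(2+|x|)$. For a Hermitian endomorphism $s$ with orthonormal eigenvectors $e_a$ and eigenvalues $\lambda_a$, we write $X_{ab}=\langle Xe_b,e_a\rangle$.

\begin{pro}\label{p:conv}
Let $\beta\in\cY$ and the admissible metric $H_0$ be smooth on $\Sg^*$. Let $s$ be smooth, trace-free, $H_0$-Hermitian and compactly supported in $\Sg^*$. Then
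\begin{equation}\label{eq:conv}
\cE(\beta,H_0e^s)-\cE(\beta,H_0)=\int\tr\big(s\,\cR(\beta,H_0)\big)+\int A(s)+\sum_i\int\theta_iB_i(s),
\end{equation}
where, with norms and projections taken in $H_0$,
$$A(s)=\sum_{a,b}\Psi(\lambda_a-\lambda_b)|(\db_\beta s)_{ab}|^2,\qquad B_i(s)=\log\det(\Pi_ie^s|_{E_i})-\tr(\Pi_is).$$
Moreover $B_i(s)\ge0$, with equality exactly where $[s,\Pi_i]=0$.
\end{pro}

\begin{proof}
We claim that, for a compactly supported variation of $H$ with $v=H^{-1}\dot H$,
\begin{equation}\label{eq:first}
\frac d{dt}\cE(\beta,H)=\int\tr\big(v\,\cR(\beta,H)\big).
\end{equation}
Both sides are unchanged when $\beta$ and $H$ are transported by a fixed $N$. So we may assume $N=I$ at the given time, and then $v=\dot\phi+\dot N+\dot N^*$.

By \eqref{eq:c0}, the first sum in $\cF$ has derivative $\int\tr(v\,\cR(0,H))$. The second sum has derivative
$$\int\langle[\dot\phi,\beta],\beta\rangle+2\re\int\langle[\dot N,\beta]-\db\dot N,\beta\rangle=\int\langle[v,\beta],\beta\rangle-2\re\int\langle\db v,\beta\rangle.$$
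Here we used that $\db\dot\phi$ and $\db\dot N^*$ are orthogonal to $\beta$. Now \eqref{eq:f1} gives \eqref{eq:first}.

We integrate \eqref{eq:first} along $H_t=H_0e^{ts}$. In the metric $H_t$, the quantity $\tr(s\Pi_i)$ is the derivative of $\log\det H_t|_{E_i}$. For the curvature term we use \eqref{eq:f2}, together with
$$|\db_\beta s|^2_{H_t}=\sum_{a,b}e^{t(\lambda_a-\lambda_b)}|(\db_\beta s)_{ab}|^2,\qquad\int_0^1(1-t)e^{tx}dt=\Psi(x).$$
This proves \eqref{eq:conv}.

For the last statement, take an orthonormal basis of $E_i$ which diagonalizes $\Pi_ie^s|_{E_i}$. By Jensen's inequality, each of its vectors $v$ satisfies $\log\langle e^sv,v\rangle\ge\langle sv,v\rangle$. Equality holds exactly when $v$ is an eigenvector of $s$.
\end{proof}

Points have zero capacity, so compactly supported variations are enough.

\begin{lem}\label{l:dens}
Let $\beta\in\cY$, and let $H_0=(\phi^0,I)$ be admissible, with $\phi^0$ bounded and smooth on $\Sg^*$. For every admissible $H=(\phi,N)$ there are endomorphisms $s_l$ as in Proposition \ref{p:conv} with $\cE(\beta,H_0e^{s_l})\to\cE(\beta,H)$. If $\phi$ is bounded and $H$ is smooth on $\Sg^*$, we can also arrange that $H_0e^{s_l}=H$ on each compact subset of $\Sg^*$ for $l$ large.
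\end{lem}

\begin{proof}
Take logarithmic cut-offs $0\le\zeta_l\le1$ in $C_c^\infty(\Sg^*)$, equal to $1$ on sets exhausting $\Sg^*$, with $\|\nabla\zeta_l\|_{L^2}\to0$. If $\phi$ is bounded and $H$ is smooth, use
$$\phi_l=\phi^0+\zeta_l(\phi-\phi^0),\qquad N_l=I+\zeta_l(N-I).$$
These are uniformly bounded, $\phi_l\to\phi$ in $H^1$, and $N_l\cdot\beta\to N\cdot\beta$ in $L^2$. So the energies converge.

In general, $\cF$ is continuous in $\phi\in H^1$, so we may first assume $\phi-\phi^0\in C_c^\infty(\Sg^*)$. We then mollify $N_l$, which belongs to $W^{1,q}_{loc}(\Sg^*)$.
\end{proof}

\begin{pro}\label{p:st}
Assume \eqref{eq:theta}, and let $m^0\in\cH$ be $\rho$-stable. Then $\cE(m,H)\ge-C$ for all $m\in\cH$ near $m^0$ and all admissible $H$.
\end{pro}

\begin{proof}
Otherwise Lemma \ref{l:dens} gives $m_l\to m^0$ and $s_l$ with $\cE(m_l,H_*e^{s_l})\to-\infty$. The curvatures $\Omega_l$ of $(\db_{m_l},H_*)$ are bounded and converge uniformly to the curvature $\Omega$ of $(\db_{m^0},H_*)$. By \eqref{eq:conv}, $t_l:=\|s_l\|_{L^1}\to\infty$ and $\int A(s_l)\le Ct_l$. With $\sigma_l=s_l/t_l$, we also have for $l$ large
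\begin{equation}\label{eq:neg}
\int\tr\sigma_l(\Omega_l-c_0)+\frac1{t_l}\int A(s_l)+\sum_i\int\frac{\theta_i}{t_l}\log\det(\Pi_ie^{s_l}|_{E_i})\le0.
\end{equation}

\emph{Step 1: the limit of $\sigma_l$.} The ordered eigenvalues of $s_l$ are Lipschitz. Their squared gradients are controlled almost everywhere by the terms of $A(s_l)$ with $\lambda_a=\lambda_b$. So, along a subsequence, the eigenvalues $x_a$ of $\sigma_l$ converge in $H^1$ and almost everywhere to constants. These constants have sum zero and are not all zero. Call $y_1<\dots<y_R$ their distinct values, with $R\ge2$, and put $\gamma_r=y_{r+1}-y_r$.

For $r<R$ take a smooth function $f_r$ equal to $1$ near $(-\infty,y_r]$ and to $0$ near $[y_{r+1},\infty)$. Set $P^r_l=f_r(\sigma_l)$. Then
$$(\db_{m_l}P_l^r)_{ab}=\frac{f_r(x_a)-f_r(x_b)}{x_a-x_b}\,(\db_{m_l}\sigma_l)_{ab}.$$
The square of this quotient is at most $C/(1+|x_a-x_b|)$. On the other hand, the coefficient of $|(\db_{m_l}\sigma_l)_{ab}|^2$ in $A(s_l)/t_l$ is
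\begin{equation}\label{eq:coef}
t_l\Psi\big(t_l(x_a-x_b)\big)\ge\frac1{2/t_l+|x_a-x_b|}.
\end{equation}
So $\db_{m_l}P_l^r$ is bounded in $L^2$. Since $P^r_l$ is Hermitian, a subsequence converges weakly in $H^1_{loc}(\Sg^*)$ and almost everywhere. The limits $P^r$ are nested orthogonal projections, different from $0$ and $I$. Moreover
$$\sigma_l\to\sigma=y_R-\sum_{r<R}\gamma_rP^r\qquad\text{in }L^2\text{ and almost everywhere.}$$

\emph{Step 2: the limit is holomorphic.} By Egorov's theorem, $x_a$ and $P^r_l$ converge uniformly on a compact set $G\subset\Sg^*$ whose complement has arbitrarily small measure. On $G$, for $l$ large, the quotient above has modulus $|x_a-x_b|^{-1}$ if the $r$-th gap separates $x_a$ from $x_b$, and is zero otherwise. By \eqref{eq:coef},
$$\sum_r\gamma_r|\db_{m_l}P_l^r|^2\le(1+o(1))\frac{A(s_l)}{t_l}\qquad\text{on }G.$$
If $x_a$ is above the gap and $x_b$ is below it, the coefficient in \eqref{eq:coef} tends to infinity. Thus $(I-P_l^r)\db_{m_l}P_l^r\to0$ in $L^2(G)$.

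As $G$ is arbitrary, Theorem \ref{t:uy} gives $P^r=\Pi_{S_r}$ for proper subbundles $S_r\subset E^{m^0}$. Moreover
$$\liminf\frac1{t_l}\int A(s_l)\ge\sum_r\gamma_r\int|\db_{m^0}P^r|^2.$$

\emph{Step 3: conclusion.} If $e\in\Lambda^iE$ is a unit generator of $\det E_i$, then $\det(\Pi_ie^{s_l}|_{E_i})=\langle e^{t_l\sigma_l}e,e\rangle$. So the lower limit of $t_l^{-1}\log\det(\Pi_ie^{s_l}|_{E_i})$ is at least the largest eigenvalue of $\sigma$ on $\Lambda^iE$ whose eigenspace is not orthogonal to $e$. Using a basis of $E_i$ adapted to the $S_r$, we see that this eigenvalue is
$$iy_R-\sum_r\gamma_r\rk(S_r\cap E_i)\qquad\text{almost everywhere.}$$
The last integrands in \eqref{eq:neg} are bounded by $C|\sigma_l|$, and $\theta_i\ge0$, so Fatou's lemma applies. By \eqref{eq:deg}, the limit of \eqref{eq:neg} gives
$$y_R\deg_\rho E^{m^0}-\sum_r\gamma_r\deg_\rho S_r\le0.$$
Since $\deg_\rho E^{m^0}=0$, this contradicts stability.
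\end{proof}

\begin{proof}[Proof of Theorem \ref{t:st}]
Add $p_0$ to $\cP$ with weight $M$. By \eqref{eq:M}, the new functions $\theta_i$ have non-negative integrals. Solving Poisson equations, we find weights $\widehat h_i\simeq d(\cdot,p_0)^{2M}\wh_i$ for which the $\theta_i$ are non-negative constants. We build $H_*$, $\cF$ and $\cE$ from these weights.

Given $u$ satisfying \eqref{eq:norm}, let $\beta=d(\cdot,p_0)^M\beta(u)$. Then
$$\int e^{-u_i}|\beta_{i-1,i}|^2_{H_*}\le C\int\wh_ie^{u_i}\le C,$$
so $\cF(\phi(u),\beta)\le\frac1{4\pi}J_\rho(u)+C$. By \eqref{eq:gauge}, $\cF(\phi(u),\beta)=\cE(\mm_M(u),H)$ for an admissible $H$. Proposition \ref{p:st} now gives the result.
\end{proof}

\section{The optimal inequality}

\noindent We turn to Theorem \ref{t:main}. Throughout this section \eqref{eq:theta} holds and $u^0$ is a solution. We put $\beta=\beta(u^0)$, $\phi^0=\phi(u^0)$ and $H_0=H(u^0)$, and take norms and adjoints in $H_0$. By Lemma \ref{l:JF}, the Chern connection of $(\db_\beta,H_0)$ has curvature
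\begin{equation}\label{eq:HE}
\Omega=c_0-\sum_i\theta_i\Pi_i.
\end{equation}
If $\theta\equiv0$ it is projectively flat, and its projective holonomy is the monodromy of $u^0$. In that case reducibility means that there is a proper parallel subbundle.

\begin{lem}\label{l:irr}
Let $u^0$ be irreducible. Let $s$ be a Hermitian endomorphism on $\Sg^*$ with $\db_\beta s=0$ and $\theta_i[s,\Pi_i]=0$ for all $i$. Then $s$ is scalar.
\end{lem}

\begin{proof}
Being Hermitian and holomorphic, $s$ is parallel. If $\theta\equiv0$, its eigenbundles are parallel and we conclude by irreducibility.

Otherwise $s$ commutes with some $\Pi_i$ on an open set. There it commutes with $\db_\beta\Pi_i=-\beta_{i-1,i}$ and with its adjoint. Since $\beta_{i-1,i}\ne0$, it commutes with the projections onto $L_{i-1}$ and $L_i$, hence with $\Pi_{i\pm1}$. By induction $s$ is diagonal and commutes with every $\beta_{j-1,j}$. So $s$ is scalar on the open set, and therefore on the connected surface $\Sg^*$.
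\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, (1) and (2)]
We have $\cR(\beta,H_0)=0$. So Proposition \ref{p:conv} and Lemma \ref{l:dens} show that $H_0$ minimizes $\cE(\beta,\cdot)$ among admissible metrics.

If $\mm(u)=\mm(u^0)$, then \eqref{eq:gauge} gives $N\in I+\cX$ with $\beta(u)=N\cdot\beta$. Therefore
$$\cF(\phi,\beta(u))\ge\cF(\phi^0,\beta)\qquad\text{for every trace-free }\phi\in H^1.$$
Taking $\phi=\phi(u)$ and using \eqref{eq:JF}, we get $J_\rho(u)\ge J_\rho(u^0)$. If equality holds, then $\phi(u)$ minimizes $\cF(\cdot,\beta(u))$, so $u$ is a solution. If $u$ is a solution, we exchange $u$ and $u^0$ and obtain equality. This proves (1).

Now let $u$ be a solution with the same moments as $u^0$. The metric $H=(\phi(u),N)$ is smooth on $\Sg^*$, and $\phi(u)$ is bounded. Write $H=H_0e^s$. For the sequence in the second part of Lemma \ref{l:dens}, the right-hand side of \eqref{eq:conv} tends to zero. Hence $A(s)=0$ and $\theta_iB_i(s)=0$ on $\Sg^*$. By Lemma \ref{l:irr}, the trace-free endomorphism $s$ vanishes. Thus $\phi(u)=\phi^0$, which proves (2).
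\end{proof}

Part (1) suggests the bound $2D$ for the index. The complex structure of the space of moments reduces it to $D$. We write $J''$ and $d\mm$ for the Hessian of $J_\rho$ and the differential of $\mm$ at $u^0$.

\begin{pro}\label{p:hess}
Let $v_1,v_2\in H^1(\Sg)^n$ satisfy $d\mm(v_2)=\ii\,d\mm(v_1)$. Then
$$J''(v_1,v_1)+J''(v_2,v_2)\ge0.$$
If no $\theta_i$ vanishes identically, equality holds only when $v_1$ and $v_2$ are constant.
\end{pro}

\begin{proof}
The quadratic part of $\cF$ at its critical point $(\phi^0,\beta)\in H^1\times\cY_k$ is
$$\mathcal B(\varphi,b)=\int\Big(\frac12|\db\varphi|^2+\frac12|[\varphi,\beta]|^2+2\re\langle[\varphi,\beta],b\rangle+|b|^2\Big).$$
It is continuous on $H^1\times L^2$. Let $N_0=I+\xi(\beta)$. Differentiating \eqref{eq:gauge} and \eqref{eq:JF} in a direction $v$, we find
$$\frac1{8\pi}J''(v,v)=\mathcal B(\varphi,a-\db_\beta\eta),\qquad a=N_0^{-1}\,d\mm(v)\,N_0.$$
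Here $\varphi$ is the derivative of $\phi(u)$ and $\eta\in\cX$. The form $a$ is smooth, compactly supported and tangent to $\cY_k$.

Suppose for the moment that $\varphi$ and $\eta$ are smooth and compactly supported in $\Sg^*$, and put $s=\varphi+\eta+\eta^*$. We expand $\cE(\beta+ta,H_0e^{ts})$ to second order. We use \eqref{eq:conv}, \eqref{eq:f1} and the identity $\cE(\beta+ta,H_0)=\cE(\beta,H_0)+t^2\int|a|^2$. With $\Pi_i^\perp=I-\Pi_i$, the result is
$$\mathcal B(\varphi,a-\db_\beta\eta)=\int\Big(|a|^2-2\re\langle a,\db_\beta s\rangle+\frac12|\db_\beta s|^2+\frac12\sum_i\theta_i|\Pi_i^\perp s\Pi_i|^2\Big).$$

Apply this to two triples $(\varphi_1,\eta_1,a)$ and $(\varphi_2,\eta_2,\ii a)$, and set $w=s_1-\ii s_2$. By \eqref{eq:f3} and \eqref{eq:HE},
$$\int\big(|\db_\beta s_1|^2+|\db_\beta s_2|^2\big)=\int|\db_\beta w|^2+\frac12\sum_i\int\theta_i\big(|\Pi_i^\perp w\Pi_i|^2-|\Pi_iw\Pi_i^\perp|^2\big).$$
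We also have
$$|\Pi_i^\perp s_1\Pi_i|^2+|\Pi_i^\perp s_2\Pi_i|^2=\frac12\big(|\Pi_i^\perp w\Pi_i|^2+|\Pi_iw\Pi_i^\perp|^2\big).$$
So the two values of $\mathcal B$ add up to
\begin{equation}\label{eq:sq}
\frac12\int|2a-\db_\beta w|^2+\frac12\sum_i\int\theta_i|\Pi_i^\perp w\Pi_i|^2.
\end{equation}
For the triples coming from $v_1$ and $v_2$, we approximate $\varphi_j$ and $\eta_j$ as in Lemma \ref{l:dens}. The values of $\mathcal B$ converge, and $w$ converges in $L^2$. By lower semicontinuity the sum is at least \eqref{eq:sq}, which proves the inequality.

Suppose that equality holds and that no $\theta_i$ is identically zero. Then $\db_\beta w=2a$ on $\Sg^*$. Since $a$ preserves $E_i$, the map $E_i\to E/E_i$ induced by $w$ is holomorphic. It vanishes where $\theta_i>0$, hence everywhere. So $w$ is upper triangular. Its diagonal entries are then holomorphic and square integrable, hence constant.

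The strictly upper triangular part of $w$ lies in $\cX$. Integrating the $(i-1,i)$ entry of $\db_\beta w=2a$ therefore gives $k_i(w_{ii}-w_{i-1,i-1})=0$. So the diagonal part $\varphi_1-\ii\varphi_2$ is scalar, and it vanishes because it is trace-free. This means that $v_1$ and $v_2$ are constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, (3)]
Let $Z$ be a real subspace of $H^1(\Sg)^n/\R^n$ on which $J''$ is negative definite. By Proposition \ref{p:hess}, the real linear map
$$Z\times Z\to\C^D,\qquad(v_1,v_2)\mapsto d\mm(v_2)-\ii\,d\mm(v_1)$$
is injective. Hence $\dim Z\le D$. If no $\theta_i$ vanishes identically, the same argument applies whenever $J''\le0$ on $Z$.
\end{proof}

\begin{rem}\label{r:st}
If $u^0$ is irreducible, then $\mm(u^0)$ is $\rho$-stable. To see this, identify $E^{\mm(u^0)}$ with $(E,\db_\beta)$ on $\Sg^*$ through \eqref{eq:gauge}. The metrics induced on $\det S$ by $H_*$ and $H_0$ differ by a factor $e^f$ with $f$ bounded. By \eqref{eq:f4}, $\Delta f$ is bounded on one side by an integrable function. Increasing cut-offs with $\|\Delta\zeta_l\|_{L^1}\to0$ then give $\int\Delta f=0$.

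So \eqref{eq:deg} can be computed in $H_0$, and \eqref{eq:HE} yields
$$\deg_\rho S=-\int|\db_\beta\Pi_S|^2-\sum_i\int\theta_i\big(\tr(\Pi_S\Pi_i)-\rk(S\cap E_i)\big)\le0.$$
Equality forces $\db_\beta\Pi_S=0$ and $\theta_i[\Pi_S,\Pi_i]=0$. Lemma \ref{l:irr} excludes this for a proper subbundle.
\end{rem}

\section{An Onofri inequality}

\noindent We now work in the setting of Theorem \ref{t:ono}, where $\theta\equiv0$. The aim is to compute the minimum of $\cE(\beta,\cdot)$ for $\beta=\beta(u)$, with $u$ smooth but otherwise arbitrary.

Give $\cO(j)$ the metric $|1|^2=(1+|z|^2)^{-j}$. On $\Sg^*$, multiplication by $\psi_1\cdots\psi_i$ identifies $L_i\otimes\cO(\kappa_0-1)$ isometrically with $\cO(\kappa_i-1)$. We may therefore take
$$E=\bigoplus_{i=0}^n\cO(\kappa_i-1),\qquad\beta_{i-1,i}=b_i\,d\bar z,\qquad b_i=\frac{\overline{\psi_i}\,e^{u_i}}{(1+|z|^2)^{d_i+2}}.$$
These objects are smooth on the whole sphere. So Proposition \ref{p:conv} and \eqref{eq:first} hold with no restriction on supports, and $\cR=\Omega+1$. We put $d\nu_i=\frac1\pi b_i\,dx\,dy=k_i\,d\mu_i/\psi_i$.

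The numbers $\kappa_i$ increase with $i$. Let $i_0$ be the first index with $\kappa_{i_0}\ge0$. The kernel of the split operator $\db$ consists of the polynomials of degree less than $\kappa_i$ in the summands $i\ge i_0$. Its cokernel is dual to the polynomials of degree less than $-\kappa_i$ in the summands $i<i_0$. Both spaces have dimension $k_{i_0}$.

Let $P$ be the projection onto the cokernel. Let $G$ be the inverse of $\db$ between the orthogonal complements of these spaces, extended by zero. As $G\beta$ is nilpotent, $\db_\beta$ is invertible if and only if its Schur complement
$$T(\beta)=P\beta(I+G\beta)^{-1}\big|_{\ker\db}$$
is invertible. Let $\tau(\beta)$ be the determinant of $T(\beta)$ in the monomial bases.

\begin{lem}\label{l:tau}
The integral $\Theta(u)$ converges absolutely, and $\tau(\beta)=\pm\Theta(u)\prod_ik_i^{k_i}/k_i!$. Moreover $\tau(t\beta)=t^{\sum k_i}\tau(\beta)$.
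\end{lem}

\begin{proof}
Let $G_i(z,w)$ be the kernel of $G$ on the $i$-th summand, with respect to $\frac1\pi dx\,dy$. Let $C_i(z^i,z^{i+1})$ be the determinant of the $k_i\times k_{i+1}$ matrix $G_i(z^i_a,z^{i+1}_b)$, completed to a square matrix as follows. If $\kappa_i\ge0$ we add the columns $(z_a^i)^r$ with $0\le r<\kappa_i$. If $\kappa_i<0$ we add the rows $(z_b^{i+1})^r$ with $0\le r<-\kappa_i$.

For $i\ge i_0$, apply $(I+G\beta)^{-1}$ to the $k_i$ monomials in the summands of index at least $i$, and call $F^i_1,\dots,F^i_{k_i}$ the $i$-th components. They are the monomials of the $i$-th summand and the functions $-\int G_i(\cdot,w)F_c^{i+1}(w)\,d\nu_{i+1}(w)$. The Cauchy-Binet formula gives
$$\det\big(F^i_c(z^i_a)\big)=\pm\frac1{k_{i+1}!}\int C_i(z^i,z^{i+1})\det\big(F_c^{i+1}(z_b^{i+1})\big)\prod_bd\nu_{i+1}(z_b^{i+1}).$$
The same recursion for the transposed operator, started at the index $0$, produces functions $\widetilde F_1,\dots,\widetilde F_{k_{i_0}}$ in the dual of the summand $i_0-1$. The matrix of $T(\beta)$ is $\int\widetilde F_aF^{i_0}_b\,d\nu_{i_0}$. One more application of Cauchy-Binet yields
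$$\tau(\beta)=\pm\prod_{i=1}^n\frac1{k_i!}\int\prod_{i=0}^nC_i(z^i,z^{i+1})\prod_{i,a}d\nu_i(z^i_a).$$
Expanding the determinants gives products of iterated integrals of kernels of size $O(1/d(z,w))$. So the integral converges absolutely.

For $\kappa_i\ge0$, the difference $G_i(z,w)-\frac1{z-w}$ is a holomorphic section in $z$, that is a polynomial of degree less than $\kappa_i$. For $\kappa_i<0$, by transposition, it is a polynomial in $w$ of degree less than $-\kappa_i$. By column or row operations we may thus replace $G_i$ by $\frac1{z-w}$ in $C_i$. The Cauchy-Vandermonde identity then gives
$$C_i=\pm\frac{\prod_{a<b}(z^i_a-z^i_b)\prod_{a<b}(z^{i+1}_a-z^{i+1}_b)}{\prod_{a,b}(z^i_a-z^{i+1}_b)},$$
and the lemma follows.
\end{proof}

Let $\det'\Box$ be the zeta-regularized product of the non-zero eigenvalues of $\Box=\db_\beta^*\db_\beta$. We use two facts from \cite{qui,bgs}.
\begin{itemize}
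\item[(a)] If $\db_\beta$ is invertible and $H$ varies with fixed determinant, then
$$\frac d{dt}\log{\det}'\Box=-\int\tr(H^{-1}\dot H\,\Omega).$$
\item[(b)] In a smooth family of Cauchy-Riemann operators, the regularized product of the eigenvalues above a fixed positive level is continuous, as long as that level is not an eigenvalue.
\end{itemize}
Let $\delta(\kappa)$ be the value of $\det'\Box$ on $\cO(\kappa-1)$. Let $\Gamma(\kappa)$ be the Gram determinant of the monomials in $\cO(|\kappa|-1)$, with $\Gamma(0)=1$. We set
$$\omega(\kappa)=\log\frac{\delta(\kappa)}{\delta(0)\Gamma(\kappa)}.$$
Then $\omega(0)=0$, and $\omega$ is even by Serre duality.

\begin{lem}\label{l:det}
If $\tau(\beta)\ne0$, every smooth metric $H$ with $\det H=\det H_*$ satisfies
$$\cE(\beta,H)+\log\frac{\det'\Box(\beta,H)}{\delta(0)^{n+1}}=\log|\tau(\beta)|^2+\sum_{i=0}^n\omega(\kappa_i).$$
\end{lem}

\begin{proof}
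By (a) and \eqref{eq:first}, the left-hand side does not depend on $H$. We evaluate it at $H=(\phi,I)$ with $\phi_i=(n-2i)\log t$, and let $t\to0$. Then $\cE(\beta,H)=-2\sum k_i\log t+O(t^2)$, and $(\db_\beta,H)$ is isomorphic to $(\db_{t\beta},H_*)$.

Block elimination gives $\db_{t\beta}=U_t\,(T(t\beta)\oplus D_t)\,U_t'$. Here $U_t$ and $U'_t$ are $I+O(t)$ in the $L^2$ operator norm, and $D_t^{-1}$ is uniformly bounded. By the min-max principle, exactly $k_{i_0}$ eigenvalues of $\Box$ tend to zero, and their product is
$$(1+O(t))\,|\tau(t\beta)|^2\Big/\prod_i\Gamma(\kappa_i).$$
By (b), the regularized product of the other eigenvalues tends to $\prod_i\delta(\kappa_i)$. By the homogeneity in Lemma \ref{l:tau}, the terms in $\log t$ cancel and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ono}]
By Grothendieck's splitting theorem, $\db_\beta$ is invertible exactly when $(E,\db_\beta)\cong\cO(-1)^{n+1}$. This holds if $u$ is a solution, because then $\Omega=-1$ and $E\otimes\cO(1)$ is flat. So if $\Theta(u)=0$, the inequality is strict and $u$ is not a solution.

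Suppose $\Theta(u)\ne0$. The standard metric of $\cO(-1)^{n+1}$ gives a metric $H_0$ with $\cR(\beta,H_0)=0$ and $\det'\Box=\delta(0)^{n+1}$. Since $\det H_0$ and $\det H_*$ have the same curvature, we can scale $H_0$ so that they agree. By Proposition \ref{p:conv} and Lemma \ref{l:det},
$$\cE(\beta,H(u))\ge\cE(\beta,H_0)=\log|\tau(\beta)|^2+\sum_i\omega(\kappa_i).$$
Equality holds if and only if $H(u)$ is also a minimizer. By Lemma \ref{l:JF} and Proposition \ref{p:conv}, this happens if and only if $u$ is a solution. Using \eqref{eq:JF} and Lemma \ref{l:tau}, we obtain the theorem with $\omega(\kappa_i)$ in place of $\frac12\kappa_i^2$.

To find $\omega(k)$ for $k\ge1$, take $n=1$, $k_1=k$ and $\psi_1=z^{k-1}$. With $t=|z|^2$, the function $u=2k\log(1+t)-2\log(1+t^k)$ is a solution, and $\int\wh_1e^u=1/k$. We compute
$$\int u\,d\mu_1+\overline u=2k\int_0^\infty\Big(\frac1{(1+t^k)^2}-\frac1{(1+t)^2}\Big)\frac{dt}t=2k-2.$$
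Testing the equation with $u$ then gives
$$\frac{J_\rho(u)}{4\pi}=\frac k2\Big(\int u\,d\mu_1+\overline u\Big)+k\log k=k(k-1)+k\log k.$$
By radial symmetry, $\Theta(u)=k!\det\big(\int z^{a+b-k+1}d\mu_1\big)_{a,b=0}^{k-1}=\pm k!$. The equality case now reads $2\omega(k)=k^2$, as required.
\end{proof}

\section{Symmetry for the $SU(3)$ system}

\noindent In this last section $\Sg$ is the round sphere, $n=2$ and $\wh_i=1$. Then
$$\theta_1=2-2k_1+k_2,\qquad\theta_2=2-2k_2+k_1.$$
We use the coordinates $x_1+\ii x_2=\frac{2z}{1+|z|^2}$ and $x_3=\frac{|z|^2-1}{|z|^2+1}$. Put
$$I_{ab}=\iint\frac{z^aw^b}{z-w}\,d\mu_1(z)\,d\mu_2(w),\qquad a,b\in\{0,1\}.$$
The components of the vector \eqref{eq:c} are then given by
$$c_1-\ii c_2=2I_{00},\qquad c_1+\ii c_2=-2I_{11},\qquad c_3=I_{10}+I_{01},$$
while $I_{10}-I_{01}=1$. For $k_1=k_2=2$ we get $|\Theta|=4|\det(I_{ab})|=|1-\cc\cdot\cc|$, which proves \eqref{eq:su3}.

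\begin{lem}\label{l:c}
We have $\mm(u)=\mm(u')$ if and only if $\cc(u)=\cc(u')$. Moreover, every solution satisfies
\begin{equation}\label{eq:kw}
k_2\,\cc(u)=\theta_1\int x\,d\mu_1,\qquad k_1\,\cc(u)=-\theta_2\int x\,d\mu_2.
\end{equation}
\end{lem}

\begin{proof}
Here $V_{01}=V_{12}=\C$. So $m_{01}$ and $m_{12}$ are fixed measures of masses $k_1$ and $k_2$, and
$$\xi_{i-1,i}=\Big(\int\frac{d(k_i\mu_i-m_{i-1,i})(w)}{z-w}\Big)dz.$$
The space $V_{02}$ consists of the vector fields $X=(a+2bz+cz^2)\partial_z$. Put $Y(z,w)=\frac{a+b(z+w)+czw}{z-w}$. Then $Y-\frac{X(w)}{z-w}$ depends only on $w$, and $Y-\frac{X(z)}{z-w}$ depends only on $z$. Hence
$$\int Xm_{02}=\int X(\xi_{01}\beta_{12}-m_{01}\xi_{12})=\iint Y\,dm_{01}\,dm_{12}-k_1k_2\iint Y\,d\mu_1\,d\mu_2.$$
This proves the first claim.

For a solution write $d\mu_1=e^Udx\,dy$. Green's formula gives
$$\partial_zU=-2k_1\int\frac{d\mu_1(w)}{z-w}+k_2\int\frac{d\mu_2(w)}{z-w}-\frac{\theta_1\bar z}{1+|z|^2}.$$
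We multiply by $2z$ and integrate against $\mu_1$. Since $e^U=O(|z|^{-4})$, integration by parts gives
$$-2=-2k_1+k_2(1+c_3)-\theta_1\int(1+x_3)\,d\mu_1.$$
This is the third component of the first identity in \eqref{eq:kw}. The others follow by rotating the sphere and exchanging the indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sym}]
Suppose \eqref{eq:win} holds. Then $J_\rho$ is coercive by \cite{jw}, and it has a minimizer. On first spherical harmonics, the Hessian at $0$ is a positive multiple of the matrix $2(a^{ij})-\mathrm{diag}(k_1,k_2)$. Its determinant has the sign of $4(1-k_1)(1-k_2)-k_1k_2$, which is negative. So the minimizer is not constant.

Conversely, let $u$ be a non-constant solution. By assumption $\theta_1$ and $\theta_2$ are non-negative and not both zero, so all solutions are irreducible.

\emph{Step 1: symmetry.} The constant solution has $\cc=0$. Hence $\cc(u)\ne0$, by Theorem \ref{t:main} and Lemma \ref{l:c}. By \eqref{eq:kw}, the vector $\cc(u)$ is real and $\theta_1,\theta_2>0$. We rotate so that $\cc(u)=(0,0,c)$ with $c>0$. Rotations about the third axis preserve $\cc(u)$, so by uniqueness they preserve $u$. Thus $u$ is a function of $y=x_3$.

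\emph{Step 2: monotonicity.} Let $g_i$ be the density of $\mu_i$ with respect to $dV_g$. The kernel of $J''$ contains the rotational derivatives $x_1u'(y)$ and $x_2u'(y)$. The Hessian splits according to the angular frequency, and each non-zero frequency occurs twice. A negative direction at a non-zero frequency would make the sum of index and nullity at least $4>D$. So Theorem \ref{t:main} shows that $J''\ge0$ on the functions which are odd in $x_1$.

Let $\mathcal G$ be the Dirichlet Green operator of the hemisphere $\{x_1>0\}$, and set
$$(\mathcal Tv)_i=\sum_ja_{ij}\rho_j\,\mathcal G(g_jv_j).$$
On odd functions $J''(v,v)=\langle v-\mathcal Tv,v\rangle$, for the scalar product defined by $2\int Q$. The operator $\mathcal T$ is compact, self-adjoint and non-negative. So its spectral radius is $1$, with eigenfunction $x_1u'$.

After changing the sign of the second component, $\mathcal T$ is strongly positive. By the Krein-Rutman theorem, $u_1'$ and $-u_2'$ have the same strict sign on $(-1,1)$. By \eqref{eq:kw} this sign is positive.

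\emph{Step 3: the range of $\rho$.} Set
$$W_1(y)=\int_{-1}^y(1-g_1)\,dy,\qquad W_2(y)=\int_{-1}^y(g_2-1)\,dy.$$
These functions vanish at $\pm1$, and by Step 2 they are positive in between. Integrating \eqref{eq:toda} once gives
\begin{equation}\label{eq:ode}
(1-y^2)u_1'=2k_1W_1+k_2W_2,\qquad-(1-y^2)u_2'=2k_2W_2+k_1W_1.
\end{equation}
Put $b_i=\frac12\int_{-1}^1W_i\,dy$. Then \eqref{eq:kw} becomes $k_2c=\theta_1b_1$ and $k_1c=\theta_2b_2$.

The angular average of $\frac{z+w}{z-w}$ is the sign of $|z|-|w|$. Therefore
\begin{equation}\label{eq:cW}
c=b_1+\frac12\int_{-1}^1W_2g_1\,dy=b_2+\frac12\int_{-1}^1W_1g_2\,dy=b_1+b_2-\frac14\int_{-1}^1W\,dy,
\end{equation}
where $W=W_1'W_2-W_1W_2'$. In particular $c>b_1$ and $c>b_2$. It follows that $\theta_1>k_2$ and $\theta_2>k_1$, that is $k_1,k_2<1$.

Let $r=W_1/W_2$, so that $W=W_2^2r'$. By \eqref{eq:ode},
$$(1-y^2)W'=W_1W_2\Big[g_2(2k_2+k_1r)-g_1\Big(2k_1+\frac{k_2}r\Big)\Big].$$
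Suppose $W\le0$ on an interval and $W=0$ at its endpoints. Then $r$ is non-increasing there, so the bracket is strictly decreasing. Thus $W'$ is first positive and then negative. This makes $W$ positive inside the interval, a contradiction.

Since $W(\pm1)=0$, we conclude that $W\ge0$ and $W\not\equiv0$. By \eqref{eq:cW},
$$c<b_1+b_2=c\Big(\frac{k_2}{\theta_1}+\frac{k_1}{\theta_2}\Big).$$
Hence $k_1k_2>(\theta_1-k_2)(\theta_2-k_1)=4(1-k_1)(1-k_2)$, and \eqref{eq:win} holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ag} L. \'Alvarez-C\'onsul and O. Garc\'ia-Prada. Dimensional reduction, $SL(2,\C)$-equivariant bundles and stable holomorphic chains. {\em Internat. J. Math.}, 12:159--201, 2001.

\bibitem{aub} T. Aubin. Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de la courbure scalaire. {\em J. Funct. Anal.}, 32:148--174, 1979.

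\bibitem{bjjll} D. Bartolucci, A. Jevnikar, J. Jin, C.-S. Lin and S. Liu. Non-degeneracy and uniqueness of solutions to general singular Toda systems on bounded domains. {\em J. Math. Anal. Appl.}, 525, 2023.

\bibitem{barm} D. Bartolucci and A. Malchiodi. An improved geometric inequality via vanishing moments, with applications to singular Liouville equations. {\em Comm. Math. Phys.}, 322:415--452, 2013.

\bibitem{bat} L. Battaglia. Moser-Trudinger inequalities for singular Liouville systems. {\em Math. Z.}, 282:1169--1190, 2016.

\bibitem{bjmr} L. Battaglia, A. Jevnikar, A. Malchiodi and D. Ruiz. A general existence result for the Toda system on compact surfaces. {\em Adv. Math.}, 285:937--979, 2015.

\bibitem{bm} L. Battaglia and A. Malchiodi. A Moser-Trudinger inequality for the singular Toda system. {\em Bull. Inst. Math. Acad. Sin. (N.S.)}, 9:1--23, 2014.

\bibitem{bm2} L. Battaglia and A. Malchiodi. Existence and non-existence results for the $SU(3)$ singular Toda system on compact surfaces. {\em J. Funct. Anal.}, 270:3750--3807, 2016.

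\bibitem{ber} R. J. Berman. Analytic torsion, vortices and positive Ricci curvature. arXiv:1006.2988.

\bibitem{bern} B. Berndtsson. A Brunn-Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry. {\em Invent. Math.}, 200:149--200, 2015.

\bibitem{bgs} J.-M. Bismut, H. Gillet and C. Soul\'e. Analytic torsion and holomorphic determinant bundles I--III. {\em Comm. Math. Phys.}, 115:49--78, 79--126, 301--351, 1988.

\bibitem{cg} S.-Y. A. Chang and C. Gui. A sharp inequality on the exponentiation of functions on the sphere. {\em Comm. Pure Appl. Math.}, 76:1303--1326, 2023.

\bibitem{ch} S.-Y. A. Chang and F. Hang. Improved Moser-Trudinger-Onofri inequality under constraints. {\em Comm. Pure Appl. Math.}, 75:197--220, 2022.

\bibitem{ck} S. Chanillo and M. K.-H. Kiessling. Rotational symmetry of solutions of some nonlinear problems in statistical mechanics and in geometry. {\em Comm. Math. Phys.}, 160:217--238, 1994.

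\bibitem{chen} W. Chen. A Tr\"udinger inequality on surfaces with conical singularities. {\em Proc. Amer. Math. Soc.}, 108:821--832, 1990.

\bibitem{cl} W. Chen and C. Li. Prescribing Gaussian curvatures on surfaces with conical singularities. {\em J. Geom. Anal.}, 1:359--372, 1991.

\bibitem{don} S. K. Donaldson. Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles. {\em Proc. London Math. Soc.}, 50:1--26, 1985.

\bibitem{dun} G. Dunne. {\em Self-dual Chern-Simons Theories}. Springer, 1995.

\bibitem{gu} A. Gon\c calves and K. Uhlenbeck. Moduli space theory for constant mean curvature surfaces immersed in space-forms. {\em Comm. Anal. Geom.}, 15:299--305, 2007.

\bibitem{gm} C. Gui and A. Moradifam. The sphere covering inequality and its applications. {\em Invent. Math.}, 214:1169--1204, 2018.

\bibitem{jkm} A. Jevnikar, S. Kallel and A. Malchiodi. A topological join construction and the Toda system on compact surfaces of arbitrary genus. {\em Anal. PDE}, 8:1963--2027, 2015.

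\bibitem{jlw} J. Jost, C.-S. Lin and G. Wang. Analytic aspects of the Toda system. II. Bubbling behavior and existence of solutions. {\em Comm. Pure Appl. Math.}, 59:526--558, 2006.

\bibitem{jw} J. Jost and G. Wang. Analytic aspects of the Toda system. I. A Moser-Trudinger inequality. {\em Comm. Pure Appl. Math.}, 54:1289--1319, 2001.

\bibitem{jw2} J. Jost and G. Wang. Classification of solutions of a Toda system in $\R^2$. {\em Int. Math. Res. Not.}, 2002:277--290.

\bibitem{kmmmp} S. Kharchev, A. Marshakov, A. Mironov, A. Morozov and S. Pakuliak. Conformal matrix models as an alternative to conventional multi-matrix models. {\em Nuclear Phys. B}, 404:717--750, 1993.

\bibitem{deg1} Y. Lee, H. Li, J. Wei, W. Yang and L. Zhang. The topological degree of the regular $SU(3)$ Toda system. arXiv:2611.20013.

\bibitem{deg2} Y. Lee, H. Li, J. Wei, W. Yang and L. Zhang. Degree counting for singular $SU(3)$ Toda systems. arXiv:2611.40595.

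\bibitem{lin} C.-S. Lin. Uniqueness of solutions to the mean field equations for the spherical Onsager vortex. {\em Arch. Ration. Mech. Anal.}, 153:153--176, 2000.

\bibitem{lwy} C.-S. Lin, J. Wei and D. Ye. Classification and nondegeneracy of $SU(n+1)$ Toda system with singular sources. {\em Invent. Math.}, 190:169--207, 2012.

\bibitem{mr} A. Malchiodi and D. Ruiz. A variational analysis of the Toda system on compact surfaces. {\em Comm. Pure Appl. Math.}, 66:332--371, 2013.

\bibitem{ms} V. B. Mehta and C. S. Seshadri. Moduli of vector bundles on curves with parabolic structures. {\em Math. Ann.}, 248:205--239, 1980.

\bibitem{mos} J. Moser. A sharp form of an inequality by N. Trudinger. {\em Indiana Univ. Math. J.}, 20:1077--1092, 1970/71.

\bibitem{ono} E. Onofri. On the positivity of the effective action in a theory of random surfaces. {\em Comm. Math. Phys.}, 86:321--326, 1982.

\bibitem{qui} D. Quillen. Determinants of Cauchy-Riemann operators over a Riemann surface. {\em Funct. Anal. Appl.}, 19:31--34, 1985.

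\bibitem{sim} C. T. Simpson. Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization. {\em J. Amer. Math. Soc.}, 1:867--918, 1988.

\bibitem{sim2} C. T. Simpson. Harmonic bundles on noncompact curves. {\em J. Amer. Math. Soc.}, 3:713--770, 1990.

\bibitem{tro} M. Troyanov. Prescribing curvature on compact surfaces with conical singularities. {\em Trans. Amer. Math. Soc.}, 324:793--821, 1991.

\bibitem{tru} N. S. Trudinger. On imbeddings into Orlicz spaces and some applications. {\em J. Math. Mech.}, 17:473--483, 1967.

\bibitem{uy} K. Uhlenbeck and S.-T. Yau. On the existence of Hermitian-Yang-Mills connections in stable vector bundles. {\em Comm. Pure Appl. Math.}, 39:S257--S293, 1986.

\end{thebibliography}

\end{document}
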